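\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newcommand{\E}{\mathbb{E}}

\title{Tiling transitive tournaments at the Erd\H{o}s--Moser bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $TT_k$ be the transitive tournament of order $k$, and let $TT(h,k)$ be its blow-up with classes of size $h$.
Yuster proved that if a large $n$-vertex graph has minimum degree at least $(1-1/(k2^k))n$, then each of its
orientations can be almost tiled with copies of $TT(h,k)$. We show that $k2^k$ can be replaced by
$5\cdot 2^{k-2}$ for every $k$, and that the best possible replacement is $f(k)+o(2^k)$, where $f(k)$ is the
least order that forces a single $TT_k$ in a tournament. We also prove that, for an absolute constant $C$,
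every tournament whose order is at least $C2^k$ and divisible by $k$ has a partition into copies of $TT_k$.
The best previous bound was $k^{O(1)}2^k$.
\end{abstract}

\section{Introduction}
Graphs in this paper are finite and simple, and logarithms are to base 2. An {\em $H$-factor} of a graph or
digraph is a family of vertex-disjoint copies of $H$ covering all its vertices. Hajnal and Szemer\'edi \cite{HaSz}
proved that an $n$-vertex graph $G$ with $r\mid n$ and $\delta(G)\ge(1-1/r)n$ has a $K_r$-factor. We ask which
minimum degree forces a factor, or an almost factor, of a given digraph in {\em every} orientation of $G$. The
digraphs considered are the transitive tournament $TT_k$ and the digraph $TT(h,k)$ that arises from it when each
vertex is blown up to an independent set of size $h$.

Three Ramsey-type numbers govern the problem. Let $f(k)$ be the least $m$ such that every tournament of order $m$
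contains $TT_k$. Erd\H{o}s and Moser \cite{ErMo} showed that $2^{(k-1)/2}\le f(k)\le 2^{k-1}$, and the upper bound
has been improved only by a constant factor. Since $f(k)\le 2f(k-1)$, the sequence $f(k)/2^k$ decreases to a
limit $\lambda$. The bound $f(7)\le 47$ of Neiman, Mackey and Heule \cite{NMH} gives $\lambda\le 47/128$, and it
is not known whether $\lambda=0$. Let $g(k)$ be the least $m$ such that every tournament of order $m$ has a
$TT_k$-factor. Finally, let $\rho(k)$ be the least $m$ such that every tournament of order $m$ has a
{\em fractional $TT_k$-factor}, that is, nonnegative weights on its copies of $TT_k$ that sum to 1 at every vertex.
Clearly $f(k)\le\rho(k)\le g(k)$.

Yuster \cite{Yu} proved that for $k\ge4$, minimum degree $(1-1/(k2^k))n$ forces, in every orientation, disjoint
copies of $TT(h,k)$ covering all but $o(n)$ vertices. He also found the optimal constants for $k=2,3$.
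DeBiasio, Lo, Molla and Treglown \cite{DLMT} settled the case $k=4$, where the constant is $11/12$. For general $k$ they
showed that $k2^k$ may be replaced by $\rho(k)$, and that
\begin{equation}\label{e:old}
\rho(k)\le k\,(2f(k-1)-k+1).
\end{equation}
With the known bounds on $f$, this is still of order $k2^k$. Our main result removes the factor $k$.

\begin{theo}\label{t1}
Let $k\ge2$, $h\ge1$ and $\epsilon>0$. If $n$ is sufficiently large and $G$ is an $n$-vertex graph with
$\delta(G)\ge(1-1/\rho(k))n$, then every orientation of $G$ has disjoint copies of $TT(h,k)$ missing at
most $\epsilon n$ vertices. Moreover:
\begin{itemize}
\item[(i)] $\rho(k)\le 5\cdot2^{k-2}$ for every $k\ge2$;
\item[(ii)] $\rho(k)=f(k)+o(2^k)$, and in particular $\rho(k)\le(47/128+o(1))2^k$;
\item[(iii)] $\rho(k)\le(1+o(1))\,kf(k)/\log k$.
\end{itemize}
\end{theo}

The first assertion is essentially contained in \cite{DLMT}; the bounds (i)--(iii) are the new part. For
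$k=5,6,7$ the proof of (i) gives $39$, $78$, $154$, where (\ref{e:old}) gives $60$, $138$, $350$. Part (iii) gains a
factor $\log k$ over (\ref{e:old}) whatever the true growth of $f$ may be. Part (ii) cannot be improved at the scale
$2^k$. To state this, let $c_k$ be the infimum of the constants that can replace $1-1/\rho(k)$ in Theorem \ref{t1}
for all $h$ and $\epsilon$.

\begin{prop}\label{p1}
$1/(1-c_k)=f(k)+o(2^k)=(\lambda+o(1))2^k$.
\end{prop}

Thus the constant $47/128$ can be lowered if and only if it can be lowered in the problem of Erd\H{o}s and Moser.

Theorem \ref{t1} also yields exact factors in large graphs. It is shown in \cite[Sections 3 and 4]{DLMT} that for
$k\ge3$ and $r=\max\{\rho(k),4f(k-1)-2\}$, minimum degree $(1-1/r+o(1))n$ forces a $TT_k$-factor in every
orientation, provided $k\mid n$. By (i) and (ii), $r\le5\cdot2^{k-2}$ and $r=(2\lambda+o(1))2^k$.

For exact factors in graphs of {\em every} order one needs a bound on $g(k)$. Caro \cite{Ca} proved that $g(k)<4^k$,
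and Yuster \cite{Yu} derived a corresponding minimum degree condition. Hunter observed that an absorbing lemma of
Buci\'c and Sudakov gives $g(k)\le k^{O(1)}2^k$; see \cite{BuSu} and \cite[Section 3.1]{CDKWY}. We remove the polynomial
factor here as well.

\begin{theo}\label{t2}
There is an absolute constant $C$ such that $g(k)\le C2^k$ for all $k$. If $H$ is an acyclic digraph of order $k$,
and $G$ is an $n$-vertex graph with $k\mid n$ and $\delta(G)\ge(1-1/(C2^k))n$, then every orientation of $G$ has an
$H$-factor. Furthermore, if $f(k)=o(2^k)$ then $g(k)=o(2^k)$.
\end{theo}

Section 2 introduces a random process that underlies both theorems. Theorem \ref{t1} is proved in Section 3,
Proposition \ref{p1} in Section 4, and Theorem \ref{t2} in Section 5. Section 6 describes what remains open.

\section{Lemmas and tools}
We identify a set of vertices of a tournament with the subtournament it induces, and write $a_+=\max\{a,0\}$. The two
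{\em sides} of a vertex $x$ in a set $X$ are its out-neighborhood and its in-neighborhood in $X$. A transitive subset of
one side remains transitive when $x$ is added.

The {\em pivot process} on a nonempty set $X$ of size $n$ runs as follows. Choose a uniformly random {\em pivot} $x\in X$.
If $n=1$, stop. Otherwise choose a side of $x$ with probability proportional to its size, and continue inside that side.
The pivots form a transitive tournament. For a set $D$, let $P_t(X,D)$ be the probability that there are at least
$t$ pivots and that the first $t$ of them lie in $D$. Thus $P_0=1$, and for $n\ge2$ and $t\ge1$,
\begin{equation}\label{e:rec}
P_t(X,D)=\frac1n\sum_{x\in D\cap X}\ \sum_{X'}\frac{|X'|}{n-1}\,P_{t-1}(X',D),
\end{equation}
where $X'$ runs over the nonempty sides of $x$. The process does not depend on $D$, and yet it stays in $D$ almost as
often as independent samples would.

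\begin{lemma}\label{l21}
For $t\ge1$ we have $P_t(X,D)\ge\big((|D\cap X|-2^{t-1}+1)_+/|X|\big)^t$.
\end{lemma}
\begin{proof}
The case $t=1$ is clear. Let $t\ge2$, and put $n=|X|$, $d=|D\cap X|$ and $a=2^{t-2}-1$. We may assume that
$d>2a+1=2^{t-1}-1$. Fix a pivot $x\in D$, and suppose that its nonempty sides have $n_i$ vertices, $d_i$ of them in $D$.
Then $\sum n_i=n-1$ and $\sum d_i=d-1$. By induction and convexity, the inner sum in (\ref{e:rec}) is at least
$$
\sum_i\frac{n_i}{n-1}\left(\frac{(d_i-a)_+}{n_i}\right)^{t-1}\ge\left(\frac{d-1-2a}{n-1}\right)^{t-1}.
$$
Multiplying by $d/n$ gives the claim.
\end{proof}

\begin{coro}\label{c22}
Let $U$ and $W$ be nonempty sets of vertices of a tournament, not necessarily disjoint, with at least $p|U||W|$ edges
directed from $U$ to $W$. If $p>2^{t-1}/|U|$, then some $TT_t$ in $U$ has at least $(p-2^{t-1}/|U|)^t|W|$ common
out-neighbors in $W$. The same holds with all directions reversed.
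\end{coro}
\begin{proof}
Run the pivot process on $U$. For each $w\in W$ apply Lemma \ref{l21} with $D$ the set of in-neighbors of $w$, and sum
over $w$ using convexity.
\end{proof}

Corollary \ref{c22} is in the spirit of dependent random choice; compare \cite{GKS}, where that method is used to find
transitive sets with many common neighbors. Related convexity arguments count transitive subtournaments
\cite{CoRa} and preserve densities in the book algorithm of \cite{CGMS}. What matters here is that both the base $p$ and
the range of $t$, up to nearly $\log|U|$, are kept. For small $k$ we use a cruder statement with no error term.

\begin{lemma}\label{l23}
Put $u_1=1$ and $u_t=4u_{t-1}-1$. If $1\le t\le k$, $U\subset W$, $|U|\ge u_t$ and $|W|\ge2^{k-1}$, then $W$ contains a
$TT_k$ with at least $t$ vertices in $U$.
\end{lemma}
\begin{proof}
We may assume $k\ge2$, so every vertex of $W$ has a side in $W$ of size at least $2^{k-2}$. This settles the case $t=1$.
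Let $t\ge2$ and $a=u_{t-1}$. Any $2a$ vertices include one that dominates $a$ of the others. Hence at most $2a-1$
vertices of $U$ have fewer than $a$ out-neighbors in $U$, and the same holds for in-neighbors. So some $x\in U$ has at
least $a$ vertices of $U$ on each side. Apply induction to the larger side of $x$ in $W$.
\end{proof}

We also need two known results. Let $K(a,r)$ be the complete $r$-partite graph with parts of size $a$.

\begin{lemma}[Alon and Yuster \cite{AlYu}]\label{l24}
For fixed $a$ and $r$, every $n$-vertex graph with minimum degree at least $(1-1/r)n$ has disjoint copies of $K(a,r)$
covering all but $o(n)$ vertices.
\end{lemma}

\begin{lemma}[Montgomery {\cite[Lemma 2.8]{Mo}}]\label{l25}
For every sufficiently large $z$ there is a bipartite graph with maximum degree at most $40$ and classes $I$ and
$J\cup Z$, where $|I|=3z$ and $|J|=|Z|=2z$, such that for every $Z'\subset Z$ of size $z$ there is a perfect matching
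between $I$ and $J\cup Z'$.
\end{lemma}

\section{Proof of Theorem \ref{t1}}
We start with the first assertion. Put $r=\rho(k)$. Every tournament of order $r$ has a fractional $TT_k$-factor with
rational weights. Let $q$ be a common denominator for all these weights. The blow-up of such a tournament with classes
of size $qh$ has a $TT(h,k)$-factor: above each $TT_k$ of weight $\omega$, place $q\omega$ copies of $TT(h,k)$.

By the bipartite Ramsey theorem, applied to each pair of parts in turn, there is an $a$ such that every orientation of
$K(a,r)$ contains such a blow-up, with one class in each part. Let $a'\ge2a/\epsilon$. Removing blow-ups greedily from an
orientation of $K(a',r)$ leaves fewer than $a$ vertices in each part. By Lemma \ref{l24}, copies of $K(a',r)$ cover all
but $\epsilon n/2$ vertices of $G$. The first assertion follows.

To bound $\rho(k)$ we use linear programming duality, as in \cite{DLMT}. The gain comes from using copies of $TT_k$ that
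have many vertices of low weight, rather than one.

\begin{lemma}\label{l31}
Let $M\ge f(k)$, and let $1\le t(u)\le k$ for $1\le u<M$. Suppose that in every tournament of order $M$, every set of
$u$ vertices meets some $TT_k$ in at least $t(u)$ vertices. Then
$$
\rho(k)\le\max\left\{M,\ \left\lceil\sum_{u=1}^{M-1}\frac{k}{t(u)}\right\rceil\right\}.
$$
\end{lemma}
\begin{proof}
Let $m$ be the right-hand side, and suppose that a tournament of order $m$ has no fractional $TT_k$-factor. By Farkas'
lemma its vertices can be given real weights $w_1\le\dots\le w_m$ with negative sum, such that every $TT_k$ has
nonnegative total weight. The first $M$ vertices contain a $TT_k$, so $w_M\ge0$. For $u<M$ they contain a $TT_k$ with
at least $t(u)$ of its vertices among the first $u$. Hence $t(u)w_u+(k-t(u))w_M\ge0$, that is, $w_M-w_u\le kw_M/t(u)$.
Therefore
$$
\sum_{u=1}^m w_u\ge mw_M-\sum_{u<M}(w_M-w_u)\ge w_M\left(m-\sum_{u<M}\frac{k}{t(u)}\right)\ge0,
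$$
a contradiction.
\end{proof}

\noindent{\bf Proof of (i).}
By Lemma \ref{l23} we may take $M=2^{k-1}$ and $t(u)=\max\{t:u_t\le u\}$, where
$(u_t)=(1,3,11,43,171,683,\dots)$. Put $a_k=\sum_{u<2^{k-1}}1/t(u)$. It suffices to show that $ka_k\le\frac54 2^k$.
For $k=2,\dots,9$ the values of $\lceil ka_k\rceil$ are
$$
2,\quad 8,\quad 18,\quad 39,\quad 78,\quad 154,\quad 304,\quad 591,
$$
and these satisfy the bound. Since $u_t\le4^{t-1}$, we have $t(u)\ge k/2$ for $u\ge2^{k-1}$. So for $k\ge9$, induction gives
$$
a_{k+1}\le a_k+\frac{2^k}{k}\le\frac94\cdot\frac{2^k}{k}\le\frac54\cdot\frac{2^{k+1}}{k+1}. \eqno\square
$$

Parts (ii) and (iii) follow from one inequality.

\begin{lemma}\label{l32}
For $1\le t<k$,
$$
\rho(k)\le\left(1+\frac2k\right)2^tf(k-t)+\frac{k-t}{t}\,f(k)+k^32^t.
$$
\end{lemma}
\begin{proof}
Put $M=\lceil(1+2/k)2^tf(k-t)\rceil$, so that $M\ge2f(k-1)\ge f(k)$. Let $W$ be a tournament of order $M$ and let
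$U\subset W$ have size $u$. Every vertex has a side of size at least $f(k-1)$, so we can always take $t(u)=1$. If
$u\ge f(k)$ we can take $t(u)=k$.

Suppose that $u\ge k^22^t$. Each vertex of $U$ is incident with $M-1$ edges, so by symmetry we may assume that at least
$u(M-1)/2$ edges are directed from $U$ to $W$. The pivot process on $U$, analyzed as in Corollary \ref{c22} but keeping
the term $+1$ of Lemma \ref{l21}, gives a $TT_t$ in $U$ whose number of common out-neighbors is at least
$$
M\left(\frac12-\frac1{2M}-\frac{2^{t-1}-1}{u}\right)^t\ge M2^{-t}\left(1-\frac1{k^2}\right)^t
\ge M2^{-t}\left(1-\frac1k\right)\ge f(k-t).
$$
This $TT_t$ extends to a $TT_k$, so we can take $t(u)=t$.

Choosing the best of these options for each $u$, we get
$$
\sum_{u<M}\frac{k}{t(u)}\le M-1+\frac{k-t}{t}f(k)+(k-1)k^22^t,
$$
and Lemma \ref{l31} completes the proof.
\end{proof}

\noindent{\bf Proof of (ii) and (iii).}
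Take $t=k-\lceil4\log k\rceil$ in Lemma \ref{l32}. As $k-t\to\infty$, the first term is $(\lambda+o(1))2^k$, and the other
two are $o(2^k)$. Since $\rho(k)\ge f(k)\ge\lambda2^k$, this proves (ii). Now take
$t=\lfloor\log k-2\log\log k\rfloor$. The second term is $(1+o(1))kf(k)/\log k$, the first is $O(kf(k)/\log^2k)$, and the
third is at most $k^4$. This proves (iii). \hfill$\square$

\section{Lower bounds}
{\bf Proof of Proposition \ref{p1}.}
We use the construction from \cite{Yu}. Take a $TT_k$-free tournament of order $f(k)-1$ and blow up its vertices to
independent sets of equal size. The underlying graph has minimum degree $(1-1/(f(k)-1))n$, and the orientation contains no
$TT_k$. Together with Theorem \ref{t1} this gives
$$
f(k)-1\le\frac1{1-c_k}\le\rho(k)=f(k)+o(2^k). \eqno\square
$$

The same construction shows that the degree condition in Theorem \ref{t2} has the right order of magnitude if
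$\lambda>0$. Slightly stronger constructions in \cite{DLMT} give $\rho(k)\ge2f(k-1)$ and
$\rho(k)\ge\frac{k}{k-2}(f(k)-2)$ for $k\ge3$. By Theorem \ref{t1}(ii), both are tight up to an additive $o(2^k)$.

\section{Exact factors}
A greedy tiling of a tournament may leave about $2^k$ vertices uncovered. An absorbing structure on $O(2^k)$ vertices
consists of only $O(2^k/k)$ tiles, and ours can give up only that many vertices. So the leftover must be covered by tiles
that borrow $O(1)$ vertices each, on average. Lemma \ref{l21} loses $\log k$ vertices per tile, which is too many. We first
sharpen it for $TT_k$-free tournaments, using the fact that large ones are nearly regular.

\begin{lemma}\label{l51}
Let $r\ge30$ and $1\le\sigma\le r/2$, and let $X$ be a $TT_r$-free tournament of order $n\ge2^{r-\sigma}$. Then for all
but at most $2^{2r/3+1}$ vertices, both sides have size at most $(1/2+2\sigma/r)n$.
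\end{lemma}
\begin{proof}
Otherwise, by symmetry, there is a set $U$ of at least $2^{2r/3}$ vertices with out-degree greater than
$(1/2+2\sigma/r)n$. Put $t=\lceil r/2\rceil$, so that $2^{t-1}/|U|\le2^{-r/6}\le\sigma/r$. By Corollary \ref{c22} with $W=X$,
some $TT_t$ has at least
$$
n2^{-t}(1+2\sigma/r)^t\ge2^{r-\sigma-t}\,2^{2\sigma t/r}\ge2^{r-t}
$$
common out-neighbors, where we used $1+x\ge2^x$ on $[0,1]$. It therefore extends to a $TT_r$, a contradiction.
\end{proof}

\begin{lemma}\label{l52}
The following holds for every sufficiently large integer $C_1$. Let $s\ge2$ be an integer with $j=C_1s^8<k$. Let $U$ be a
$TT_k$-free tournament with $|U|\ge2^{k-s}$, and let $D\subset U$ satisfy $|D|\ge|U|/2-k$. Then
$$
P_{k-j}(U,D)\ge2^{-(k-j)-1}.
$$
\end{lemma}
\begin{proof}
All implicit constants below are absolute and independent of $C_1$. For $j\le r\le k$ put
$\theta_r=1+\sum_{i=r+1}^ki^{-3/2}$, so that $1\le\theta_r\le2$. For nonempty $X\subset U$ put
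$$
y_r(X)=\frac{2^{r-s}}{|X|},\qquad q_r(X)=\frac{|D\cap X|}{|X|}-\phi\big(y_r(X)-\theta_r\big),
\qquad\mbox{where }\phi(v)=(v_+)^3.
$$
Thus $q_r(X)$ is the density of $D$ in $X$, less a penalty if $X$ is too small. Let $\alpha_r=C_2s^4r^{-5/2}$, where $C_2$ is
a large absolute constant. Define $\Pi_j(q)=1$ and
$$
\Pi_r(q)=(q-\alpha_r)_+\,\Pi_{r-1}(q-\alpha_r)\qquad(j<r\le k).
$$
Each $\Pi_r$ is nonnegative, nondecreasing and convex, being a product of such functions.

\medskip\noindent{\bf Claim.} If $j\le r\le k$ and $X\subset U$ is nonempty and $TT_r$-free, then
$P_{r-j}(X,D)\ge\Pi_r(q_r(X))$.

\medskip
We use induction on $r$, the case $r=j$ being trivial. Let $r>j$, and write $n=|X|$, $p=|D\cap X|/n$, $y=y_r(X)$ and
$q=q_r(X)$. We may assume that $q>0$. Then $y<\theta_r+1\le3$, so $n\ge2^{r-2s}\ge2^{0.9r}$. Call a vertex {\em good} if both
its sides in $X$ have size at most $(1/2+4s/r)n$. By Lemma \ref{l51} with $\sigma=2s$, the first pivot is a good vertex of
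$D$ with probability at least $p-O(r^{-3})\ge q-\alpha_r$.

Fix such a pivot, and let $X'$ be the random side chosen by the process. Both sides are $TT_{r-1}$-free and have size
$(1/2+O(s/r))n$. Put $\xi=y_{r-1}(X')-y=yn/(2|X'|)-y$. Then $|\xi|\le\mu$ for some $\mu=O(s/r)$. Since $X'$ is chosen with
probability $|X'|/(n-1)$,
$$
\E\,\xi=\frac{y}{n-1},\qquad\qquad \E\,\frac{|D\cap X'|}{|X'|}=\frac{pn-1}{n-1}\ge p-\frac1n.
$$
Put $v=y-\theta_{r-1}<1$, so that $y-\theta_r=v+r^{-3/2}$. Taylor's theorem and convexity give, respectively,
$$
\phi(v+\xi)\le\phi(v)+3v_+^2\xi+3(v_++\mu)\mu^2,\qquad\qquad \phi(v)\le\phi(y-\theta_r)-3v_+^2r^{-3/2}.
$$
Since $v_+\mu^2-v_+^2r^{-3/2}\le\mu^4r^{3/2}/4$, it follows that
$$
\E\,\phi(v+\xi)-\phi(y-\theta_r)\le\frac34\mu^4r^{3/2}+3\mu^3+\frac{3y}{n-1}=O(s^4r^{-5/2}).
$$
Hence $\E\,q_{r-1}(X')\ge q-\alpha_r$ if $C_2$ is large enough. By induction and Jensen's inequality,
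$\E\,P_{r-1-j}(X',D)\ge\Pi_{r-1}(q-\alpha_r)$. The claim now follows from (\ref{e:rec}).

\medskip
We have $y_k(U)\le1=\theta_k$, and so $q_k(U)\ge1/2-k2^{s-k}$. By the claim,
$$
P_{k-j}(U,D)\ge\prod_{r=j+1}^k\left(\frac12-k2^{s-k}-\sum_{i=r}^k\alpha_i\right)_+
\ge2^{-(k-j)}\left(1-2k^22^{s-k}-2\sum_{i>j}i\alpha_i\right).
$$
Here $\sum_{i>j}i\alpha_i\le2C_2s^4/\sqrt j=2C_2/\sqrt{C_1}$, and $k>C_1s^8$. So the last factor is at least $1/2$ when $C_1$
is large.
\end{proof}

The borrowed vertices must also be spread over the absorbing structure. The next lemma arranges this.

\begin{lemma}\label{l53}
For every $\eta>2\lambda$ there is a $j_0(\eta)$ such that the following holds for $j\ge j_0(\eta)$. If a tournament of
order $n\ge\eta2^j$ is vertex-colored with no color used more than $2j$ times, then it contains a $TT_j$ in which no color
is used more than twice.
\end{lemma}
\begin{proof}
Let $m(X)$ be the number of monochromatic pairs in a set $X$, and put $\Phi_\ell(X)=|X|-m(X)/\ell$. We first describe one
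{\em round}. Given $\ell>1$ and $X$ with $\Phi_\ell(X)>0$, it finds a set $S\subset X$ of one or two vertices of the same
color, and a set $X'\subset X$ avoiding that color, such that all edges between $S$ and $X'$ have the same direction and
\begin{equation}\label{e:round}
\Phi_{0.9\ell}(X')\ge2^{-|S|}\Phi_\ell(X)-\ell.
\end{equation}
We may replace $X$ by a subset that maximizes $\Phi_\ell$. Write $\Phi=\Phi_\ell(X)$. By maximality each color appears at
most $\ell+1\le2\ell$ times in $X$. Hence $m(X)\le\ell|X|/2$ and $|X|\le2\Phi$. Say that a vertex {\em separates} a pair
of other vertices if it dominates exactly one of them.

Suppose that some monochromatic pair $S$ is separated by at most $|X|/10$ vertices of $X$. Let $X_1$ and $X_2$ be the sets
of common out-neighbors and common in-neighbors of $S$ in $X$, with the color of $S$ deleted. Then
$$
\Phi_\ell(X_1)+\Phi_\ell(X_2)\ge\Phi-|X|/10-2\ell\ge0.8\Phi-2\ell,
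$$
so $\Phi_\ell(X_1)\ge0.4\Phi-\ell$, say. Keep each vertex of $X_1$ independently with probability $0.9$. The expected
value of $\Phi_{0.9\ell}$ on the resulting set is $0.9\,\Phi_\ell(X_1)\ge\Phi/4-\ell$, which gives (\ref{e:round}).

If there is no such pair, then by averaging some $x\in X$ separates at least $m(X)/10$ monochromatic pairs. Put $S=\{x\}$,
and let $X_1$ and $X_2$ be the sides of $x$ in $X$, with the color of $x$ deleted. Then $m(X_1)+m(X_2)\le0.9\,m(X)$. Thus
$\Phi_{0.9\ell}(X_1)+\Phi_{0.9\ell}(X_2)\ge\Phi-2\ell$, and (\ref{e:round}) follows again.

Start with the whole tournament and $\ell=2j$, so that $\Phi_\ell\ge n/2$. Perform rounds, each time replacing $(X,\ell)$
by $(X',0.9\ell)$, until $\ell\le1$. This takes $O(\log j)$ rounds, and the values of $\ell$ sum to at most $20j$. When
$i=O(\log j)$ vertices have been selected, (\ref{e:round}) gives
$$
\Phi_\ell(X)\ge n2^{-i-1}-20j\ge(\eta/2-o(1))2^{j-i}\ge f(j-i)
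$$
for large $j$. In particular all rounds can be performed. At the end, the number of colors in $X$ is at least
$|X|-m(X)\ge\Phi_\ell(X)\ge f(j-i)$. So $X$ contains a $TT_{j-i}$ with distinct colors. Together with the $i$ selected
vertices it forms the required $TT_j$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{t2}.}
Since $2\lambda<1$, we can fix $C_1\ge j_0(1)$ as in Lemma \ref{l52}. Suppose that $\beta>48\lambda$ and an integer $s_0\ge2$
satisfy
\begin{equation}\label{e:par}
C_1s_0^8\ge j_0(\beta/24),\qquad \sum_{s\ge s_0}4C_1s^82^{-s}\le\beta,\qquad f(k)\le2^{k-s_0+1}\mbox{ for large }k.
\end{equation}
We show that for large $k$, every tournament $T$ of order $n\ge8\beta2^k+2^{40}f(k)$ with $k\mid n$ has a $TT_k$-factor.

This proves both assertions about $g(k)$. Indeed, taking $j_0$ nonincreasing, (\ref{e:par}) holds for $s_0=2$ and a large
constant $\beta$, and the finitely many small $k$ are covered by Caro's bound. If $\lambda=0$, then for every $\beta>0$ it
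holds with $s_0$ large.

\medskip\noindent{\bf The absorbing set.}
Put $b=\lceil\beta2^k/k\rceil$. Choose $b$ disjoint copies of $TT_{k+4}$, called {\em blocks}, and mark four vertices in
each. Take the graph of Lemma \ref{l25} with $z=2b$. Identify $Z$ with the $4b$ marked vertices, and $J$ with any $4b$
vertices outside the blocks.

For each $i\in I$ in turn, we choose a copy $S_i$ of $TT_{k-1}$ on unused vertices that forms a $TT_k$ with each neighbor of
$i$ in $J\cup Z$. The at most 40 neighbors of $i$ split the unused vertices into at most $2^{40}$ classes, according to the
directions of the edges, and we take $S_i$ in the largest class. Let $A$ be the union of the blocks, $J$ and the sets $S_i$.
Then
$$
|A|=b(k+4)+4b+6b(k-1)=7bk+2b\le8\beta2^k.
$$
So at least $2^{40}f(k)\ge f(k+4)$ vertices are unused at all times, and all these choices can be made.

Call a subset $R$ of the union of the blocks {\em admissible} if for each block $B$, either $|R\cap B|\le4$ or
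$B\subset R$. Its {\em cost} is $c(R)=\sum_B\min\{|R\cap B|,4\}$. Note that $|R|\equiv c(R)\pmod k$.

\medskip\noindent{\bf Claim.} If $R$ is admissible and $c(R)=2b$, then $A\setminus R$ has a $TT_k$-factor.

\medskip
From each block $B\not\subset R$, set aside $4-|R\cap B|$ marked vertices that are not in $R$. What is left of $B\setminus R$
is a $TT_k$. The vertices set aside form a set $Z'\subset Z$ of size $4b-c(R)=2b$. The matching of Lemma \ref{l25} completes
the sets $S_i$ to copies of $TT_k$ that cover $J\cup Z'$. This proves the claim.

\medskip\noindent{\bf Covering the other vertices.}
We maintain an admissible set $R$ and a partition of $V(T)$ into $A\setminus R$, a family of copies of $TT_k$ called
{\em tiles}, and a leftover set $U$. Initially $R=\emptyset$ and $U=V(T)\setminus A$. From now on a block is identified
with its part outside $R$, and it is {\em open} if it has lost at most two vertices. We shall check that $c(R)\le2b$
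throughout. Consequently at least $b/3$ blocks are open, and together they have at least $\beta2^k/3$ vertices. Whenever we
apply Lemma \ref{l53}, we color the vertices by their blocks and take $\eta=\beta/24$.

If $U$ contains a $TT_k$, make it a tile. If $U$ is nonempty and $TT_k$-free, define $s$ by $2^{k-s}\le|U|<2^{k-s+1}$, and
put $j=C_1s^8$. By (\ref{e:par}) we have $s\ge s_0$ and $j\ge j_0(\eta)$. We perform one of the following steps.

\medskip\noindent{\em Step 1: $j\le k/2$, and $U\cup B$ contains two disjoint copies of $TT_k$ for some open block $B$.}
Make both copies tiles, move the rest of $B$ to $U$, and add all of $B$ to $R$. Then $|U|$ falls by at least $k-4\ge k/2$,
and the cost rises by at most $4\le j$.

\medskip\noindent{\em Step 2: $j\le k/2$, and Step 1 does not apply.}
For each open block $B$, let $F_B$ be a copy of $TT_k$ in $U\cup B$ with exactly $j$ vertices in $B$, or put
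$F_B=\emptyset$ if there is none. Since Step 1 does not apply, no such copy is disjoint from $F_B$.

The sets $B\setminus F_B$, for $B$ open, contain at least $bk/6$ vertices in total. By symmetry we may assume that a set
$W$ of at least $bk/12$ of them have at least $|U|/2$ in-neighbors in $U$ each. For $w\in W\cap B$, let $D_w$ be the set of
in-neighbors of $w$ in $U\setminus F_B$. Then $|D_w|\ge|U|/2-k$. Apply Lemma \ref{l52} to each $D_w$ and sum over $w$. We
obtain a copy $S$ of $TT_{k-j}$ in $U$ for which $Y=\{w\in W:S\subset D_w\}$ satisfies
$$
|Y|\ge2^{-(k-j)-1}\,\frac{bk}{12}\ge\eta2^j.
$$
No block $B$ contains $j$ vertices of $Y$. Indeed, blocks are transitive, so these vertices would form with $S$ a copy of
$TT_k$ that has exactly $j$ vertices in $B$ and is disjoint from $F_B$. Hence Lemma \ref{l53} gives a copy $Q$ of $TT_j$ in
$Y$ with at most two vertices in each block. Make $S\cup Q$ a tile and add $Q$ to $R$. Then $|U|$ falls by $k-j\ge k/2$,
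and the cost rises by $j$.

\medskip\noindent{\em Step 3: $j>k/2$.}
Take any $v\in U$. One of its sides contains at least $\beta2^k/6$ vertices of open blocks. By Lemma \ref{l53}, these contain
a copy $Q$ of $TT_{k-1}$ with at most two vertices in each block. Make $Q\cup\{v\}$ a tile and add $Q$ to $R$. The cost rises
by $k-1$.

\medskip
Each step keeps $R$ admissible and decreases $|U|$. For a given $s$, Steps 1 and 2 are performed at most
$2^{k-s+1}/k+1\le2^{k-s+2}/k$ times in total; here we used that $C_1s^8\le k/2$. By (\ref{e:par}), their total cost is at most
$$
\sum_{s\ge s_0}C_1s^8\,\frac{2^{k-s+2}}{k}\le\frac{\beta2^k}{k}\le b.
$$
When Step 3 is first performed, $|U|<2^{k-s+1}$ with $s>(k/(2C_1))^{1/8}$. So the total cost of Step 3 is at most
$k2^{k-s+1}=o(2^k/k)$, which is less than $b$. These estimates hold for every initial sequence of steps. Hence $c(R)\le2b$
throughout, and the process continues until $U=\emptyset$.

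\medskip\noindent{\bf Completing the factor.}
Now $k$ divides $|A\setminus R|$. Since $|A|\equiv2b\pmod k$, the number $2b-c(R)$ is a nonnegative multiple of $k$. While it is
positive, use Lemma \ref{l53} to find a $TT_k$ in the open blocks with at most two vertices in each. Make it a tile and add
it to $R$. This raises the cost by exactly $k$. Eventually $c(R)=2b$, and the claim completes a $TT_k$-factor of $T$.

\medskip\noindent{\bf Dense graphs.}
It remains to deduce the minimum degree statement, for which we follow \cite{Yu}. Put $g=g(k)$, a multiple of $k$. As $H$ is
a spanning subgraph of $TT_k$, it suffices to show that $\delta(G)\ge(1-1/(2g))n$ forces a $TT_k$-factor. This condition
implies that $n\ge2g$ and, by Tur\'an's theorem, that $G$ contains $K_g$. The orientation of this clique has a $TT_k$-factor.
Delete some of its tiles so that the remaining graph $G'$ has order $n'>n-g$ divisible by $g$. Then
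$$
n'-\delta(G')\le n/(2g)\le n'/g.
$$
By the Hajnal--Szemer\'edi theorem $G'$ has a $K_g$-factor, and the orientation of each of these cliques has a
$TT_k$-factor. \hfill$\square$

\section{Concluding remarks and open problems}
\begin{itemize}
\item
The natural strengthening of our results would be that $\rho(k)=O(f(k))$, or even $g(k)=O(f(k))$. We have not proved either
statement. Both follow from Theorem \ref{t2} if $\lambda>0$, so a disproof would show that $f(k)=o(2^k)$. If $f(k)$ is
exponentially smaller than $2^k$, our best bound is Theorem \ref{t1}(iii). The obstacle is that placing $t$ vertices of a
tile in a prescribed small set costs us a factor $2^t$, while $f(k-t)$ may be much larger than $2^{-t}f(k)$.
\item
For exact $TT_k$-factors in large graphs, the optimal denominator in the degree condition lies between $(\lambda+o(1))2^k$ and
$(2\lambda+o(1))2^k$. Yuster \cite{Yu} conjectured that the thresholds for exact and almost factors differ for $k\ge4$. This is
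false for $k=4$ by \cite{DLMT}, and we do not decide it for larger $k$.
\item
The constant in Theorem \ref{t2} is very large, and we made no attempt to optimize it. Is $g(k)=f(k)+o(2^k)$?
\item
The first undetermined value of $\rho$ is $\rho(5)$. The lower bound from \cite{DLMT} and the proof of Theorem \ref{t1}(i)
give $20\le\rho(5)\le39$.
\end{itemize}

\end{document}
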